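\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent #1: }{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\title{The hypersurface of non versality\\ of large families of Kato surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dloussky proved that the $2n$ coordinates of the blown up points give versal deformations of Kato surfaces with $b_2=n$ outside some non empty hypersurface $T$. We give an equation of $T$: it is the Fredholm determinant of an explicit operator, and a polynomial on the surfaces of trace zero. For any number of trees, we deduce a necessary and sufficient numerical condition for $T$ to meet a stratum, and another for $T$ to consist there only of surfaces with vector fields. Contrary to what was conjectured, $T$ is in general not the ramification locus of a covering. It may be swept out by curves of isomorphic surfaces, and the map from a stratum to its moduli space may have a non open image. Finally, some marked surfaces without vector fields lie on $T$ for every choice of the gluing germ.
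\end{abstract}

\tableofcontents

\section{Introduction}

A Kato surface is a minimal compact complex surface $S$ with $n=b_2(S)>0$ which contains a global spherical shell (GSS). It is built from a ball by $n$ successive blow-ups and a gluing germ $\sigma$. Since $H^2(S,\Theta)=0$ \cite{N}, the Riemann--Roch formula gives
$$h^1(S,\Theta)=2n+h^0(S,\Theta),$$
so the $2n$ coordinates of the blown up points are natural candidates for moduli. Dloussky \cite{D2} fixes $\sigma$ and a chart for each blow-up, recorded by a non empty set $J\subset\{0,\dots,n-1\}$, and lets the points move. The minimal surfaces $S_a$ of this \emph{large family} are parameterized by a domain $B_J\subset\C^n$, divided into strata $B_{J,M}$ according to the intersection matrix $M$ of the rational curves. Let $\KS_a:\C^{2n}\to H^1(S_a,\Theta)$ be the Kodaira--Spencer map, and
$$T_{J,\sigma}=\{a\in B_J\mid \KS_a\text{ is not bijective}\}\ \supset\ Z=\{a\in B_J\mid h^0(S_a,\Theta)>0\}.$$
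We consider four questions, of which the third is asked in \cite{D2}.
\begin{description}
\item{(1)} What is the equation of $T_{J,\sigma}$, and which parameters are missing on it?
\item{(2)} Which strata does it meet, and on which strata is it larger than $Z$?
\item{(3)} Can it contain curves of isomorphic surfaces? Is the image of a stratum in the moduli space open, or even the whole space?
\item{(4)} Given a marked surface without vector fields, can $\sigma$ be chosen so that the family is versal at this surface?
\end{description}

\noindent{\bf Known results}:
\begin{itemize}
\item By the main theorem of \cite{D2}, which uses a result of Teleman \cite{T}, $T_{J,\sigma}$ is a non empty hypersurface. It contains no stratum, and it meets the intermediate strata whose surfaces have twisted vector fields. The case where all regular sequences have length one is also considered there. On the basis of the case $b_2=2$, it is conjectured in \cite[\S4]{D2} that $T_{J,\sigma}$ is the ramification set of the map from each stratum to its moduli space.
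\item These moduli spaces were constructed by Oeljeklaus and Toma \cite{OT} from Favre's normal forms \cite{F}. In their families $\sigma$ varies and $M$ is fixed.
\item For surfaces with one tree and $\sigma=\mathrm{Id}$, it is stated in \cite{D3} that the map to the moduli space is a surjective ramified covering. We shall see that this statement needs a correction (Remark \ref{correction}).
\end{itemize}

\noindent{\bf Main results}: Take a germ of vector field vanishing at the origin. Lift it through the $n$ blow-ups, subtracting at each step its value at the next blown up point, and pull it back by $\sigma$. This defines a linear operator $L_a$. Let $L_a^{(N)}$ be its matrix on the monomial fields of degree at most $N$. The entries are polynomials in $a$, given in \S\ref{matrix}.

\begin{Th}\label{A}
For every $J$ and $\sigma$, the polynomials $\det(1-L_a^{(N)})$ converge locally uniformly on $B_J$ to a holomorphic function $\Delta$, and
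$$T_{J,\sigma}=\{\Delta=0\},\qquad \dim\coker\KS_a=\dim\ker(1-L_a).$$
On the set of surfaces of trace zero the sequence is stationary, so $\Delta$ is a polynomial there. If polynomial fields $Y_1,\dots,Y_c$ give a basis of $\coker(1-L_a)$, then replacing $\sigma$ by $\sigma\circ(\mathrm{Id}+\sum\tau_hY_h)$ yields a family which is complete at $a$.
\end{Th}

To an intermediate stratum with $\rho$ trees we attach in \S\ref{strata} positive integers $l_\nu$, $k_\nu$, $d_\nu$, $d'_\nu$, for $\nu\in\Z/\rho$. The $l_\nu$ are the lengths of the regular sequences, and the others are read off from the blow-ups at intersection points. Put
$$\Psi_\nu(m)=\begin{cases}d_\nu+k_\nu(m-l_\nu)&\text{if }m\ge l_\nu,\\ d'_\nu&\text{if }m<l_\nu,\end{cases}$$
and consider the cyclic system in integers
$$m_{\nu+1}=\Psi_\nu(m_\nu),\qquad \nu\in\Z/\rho.\eqno{(E)}$$
We call a stratum \emph{principal} if it lies in $\{a_j=0,\ j\in J\}$; in this case $d'_\nu=d_\nu$. Our hypothesis is
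\begin{description}
\item{(H)} either the stratum is principal and $\sigma$ is adapted (Definition \ref{adapted}), or the stratum is arbitrary and $\sigma$ is linear diagonal.
\end{description}
The first case covers the stratum of the marked surface in the main theorem of \cite{D2}, and the intermediate strata in its closure, for every $\sigma$ considered there (Lemma \ref{reduction}).

\begin{Th}\label{B}
Let $B_{J,M}$ be an intermediate stratum satisfying {\rm(H)}.
\begin{description}
\item{a)} If $(E)$ has no solution, then $T_{J,\sigma}\cap B_{J,M}=\emptyset$: the family is versal at every point of the stratum.
\item{b)} If $(E)$ has solutions and they all satisfy $m_\nu\ge l_\nu$ for every $\nu$, then $\KS_a$ is injective on the whole stratum, and $T_{J,\sigma}\cap B_{J,M}=Z\cap B_{J,M}\neq\emptyset$.
\item{c)} If $(E)$ has a solution with $m_\nu<l_\nu$ for some $\nu$, then $T_{J,\sigma}\cap B_{J,M}$ is a non empty hypersurface which is not contained in $Z$.
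\end{description}
\end{Th}

\begin{Cor}\label{onetree}
For a principal stratum with one tree, the cases a), b), c) occur respectively when $l<d$, $l=d$, $l>d$.
\end{Cor}

Without (H) the answer depends on the Taylor coefficients of $\sigma$ (Remark \ref{depends}), and we only have the equation of Theorem \ref{A}. The last theorem answers questions (3) and (4).

\begin{Th}\label{C}
\begin{description}
\item{1)} For every $n\ge5$ there is a principal stratum, with $\sigma=\mathrm{Id}$, such that $T_{J,\sigma}\cap B_{J,M}$ is non empty and each of its points lies on a curve of isomorphic surfaces.
\item{2)} For $n=5$, the image of this stratum in the Oeljeklaus--Toma moduli space is not open. In particular some surfaces with intersection matrix $M$ do not occur in it.
\item{3)} There is a marked intermediate surface $(S,C_0)$, with $b_2=7$ and $H^0(S,\Theta)=0$, with the following property. For $J=I_\infty(C_0)$ and every $\sigma$, every point of $B_J$ which represents $(S,C_0)$ belongs to $T_{J,\sigma}$.
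\end{description}
\end{Th}

We do not decide whether $T_{J,\sigma}$ can always be avoided, in the absence of vector fields, by changing also the marking or $J$.

The reduction of relations among cocycles to a linear system, by Hartogs' theorem, is due to Dloussky \cite[\S3]{D2}. The use of Fredholm determinants for holomorphic contractions goes back to Ruelle \cite{R}. The main new point is that the matrix of $L_a$ has entries of constant sign when $\sigma=\mathrm{Id}$. This lets us find a term of $\log\Delta$ which cannot cancel, even for other $\sigma$.

\section{Surfaces with global spherical shells}

\subsection{Large families}\label{families}

We recall the construction of \cite{D1,D2}, using coordinates $(x,y)$ centered at each blown up point $O_i$. Let $n\ge2$. Indices run over $\Z$, and $J$ and $a=(a_i)$ are extended with period $n$. Put
$$\pi_i(x,y)=\begin{cases}(xy,y)&i\notin J,\\ (y,xy)&i\in J,\end{cases}\qquad f_i(x,y)=\pi_i(x+a_i,y).$$
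Thus $f_i$ is the blow-up of $O_{i-1}$, seen near the point $O_i$ of the exceptional curve $C_i=\{y=0\}$. As in \cite{D2}, $\sigma=(\sigma_1,\sigma_2)$ is always an invertible germ fixing $0$ with $\partial_x\sigma_2(0)=0$. The germ $F_a=f_0\circ\dots\circ f_{n-1}\circ\sigma$ satisfies
\begin{equation}\label{DF}
DF_a(0)=\begin{pmatrix}0&*\\0&t(a)\end{pmatrix},\qquad t(a)=\partial_y\sigma_2(0)\prod_{j\in J,\ 0\le j<n}a_j .
\end{equation}
The number $t(a)$ is the trace of the surface, and $B_J=\{|t|<1\}$.

For $a\in B_J$, choose small balls $\Omega_i$ around the $O_i$, for suitable Hermitian norms, with $f_i(\Omega_i)\Subset\Omega_{i-1}$ for $0\le i<n$ and $\Omega_{n-1}=\sigma(\Omega_{-1})$. Let $U_i$ be $\Omega_{i-1}$ blown up at its center, minus a closed ball slightly smaller than $\Omega_i$. The surface $S_a$ is obtained by gluing the $U_i$ cyclically along the shells around the $O_i$. Moving $O_i$ along $C_i$, resp. transversally to $C_i$, gives the cocycle $\theta^i$, resp. $\mu^i$. It equals $\partial_x$, resp. $\partial_y$, on the $i$-th shell and $0$ on the others. Up to sign,
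$$\KS_a(\alpha,\beta)=\sum_i\alpha_i[\theta^i]+\beta_i[\mu^i].$$

Two marked surfaces $(S,C_0)$ are isomorphic if and only if their germs are conjugate, and changing the marking permutes the factors of the germ cyclically \cite{D1}. The set $I_\infty(C_0)$ consists of the $i$ such that $O_i=C_i\cap C_{i-1}$. For $J=I_\infty(C_0)$, the marked surface therefore lies in $\{a_j=0,\ j\in J\}$.

\subsection{Adapted germs}

The map $\pi_i$ acts on exponents of monomials by
$$\pi_i^*(p,q)=(p,p+q)\quad(i\notin J),\qquad \pi_i^*(p,q)=(q,p+q)\quad(i\in J).$$
Let $A=\pi_{n-1}^*\cdots\pi_0^*\in GL(2,\Z)$. Since $J\neq\emptyset$, the entries of $A^2$ are positive, so the eigenvalues of $A$ are $\Lambda>1$ and $\pm1/\Lambda$. By the Perron--Frobenius theorem there are linear forms $v_i$ on $\Z^2$, with positive coefficients, such that
$$v_{i-1}=v_i\circ\pi_i^*,\qquad v_{i-n}=\Lambda v_i .$$
The first relation gives
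\begin{equation}\label{sign}
v_{i-1}(-1,1)>0\ \text{ if } i\in J,\qquad v_{i-1}(-1,1)<0\ \text{ if } i\notin J.
\end{equation}

\begin{Def}\label{adapted}
Write $\sigma=\bigl(s_1x(1+\phi_1),\,s_2y(1+\phi_2)\bigr)$, where $s_1,s_2\in\C^*$ and $\phi_1,\phi_2$ are Laurent series without constant term. Let $\Sigma\subset\Z^2$ be the set of exponents occurring in $\phi_1$ or $\phi_2$. We say that $\sigma$ is {\bf adapted} if $v_{-1}>0$ on $\Sigma$.
\end{Def}

Elements of $\Sigma$ have coordinates $\ge-1$, and $(1,-1)\notin\Sigma$. Any germ preserving each of the two axes is adapted. In the normalization of \cite{D2} the point $O_0$ is generic, so $0\notin I_\infty(C_0)$ and the next lemma applies.

\begin{Lem}\label{reduction}
If $0\notin J$, then up to a translation of $B_J$ every large family is defined by an adapted germ.
\end{Lem}
\begin{pf}
Let $j\ge1$ be the least positive element of $J$. By (\ref{sign}), $v_{-1}(1,-1)>0$ and $v_{-1}(-1,j+1)=v_{j-1}(-1,1)>0$. Hence $\sigma$ is adapted as soon as $\sigma_1(0,y)=O(y^{j+1})$. Choose $h=\sum_{i=0}^{j-1}h_iy^{i+1}$ with $\sigma_1(h(y),y)=O(y^{j+1})$, and let $\varphi=(x+h(y),y)$. We have
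$$f_0\circ\dots\circ f_{j-1}=\Bigl(xy^j+\sum_{i=0}^{j-1}a_iy^{i+1},\,y\Bigr).$$
So $\varphi^{-1}F_a\varphi$ is obtained by replacing $a_i$ by $a_i-h_i$ for $0\le i<j$, and $\sigma$ by $\sigma\varphi$. The induced changes of coordinates preserve $\partial_x$, so they conjugate the operators $L_a$ below, and $T_{J,\sigma}$ is simply translated.
\end{pf}

\subsection{The strata}\label{strata}

A point $O_i$ is a \emph{corner} if it lies on two exceptional curves, and is \emph{generic} otherwise. For diagonal $\sigma$, the charts show that $O_i$ is a corner if and only if $a_i=0$ and either $i\in J$ or $O_{i-1}$ is a corner. The same rule holds for adapted $\sigma$ on $\{a_j=0,\ j\in J\}$. Indeed, by induction the two curves at a corner $O_i$ have equations $y=0$ and $x+\cdots=0$, where the omitted monomials have larger $v_i$ than $x$.

Under (H), an intermediate stratum is thus given by the set $I$ of indices of generic points, with $\emptyset\neq I\neq\Z/n$. This set is a union of $\rho$ maximal intervals $[r_\nu,j_\nu]$, of lengths $l_\nu$, with $j_\nu+1\in J$. We have
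$$B_{J,M}=\{a_i=0\text{ for }i\notin I,\quad a_i\ne0\text{ for }i\in\{r_1,\dots,r_\rho\}\cup(I\cap J)\}.$$
Its closure is a coordinate subspace $\C^I\subset\{t=0\}$. The stratum is principal if and only if $I\cap J=\emptyset$. Define $k_\nu$ and $d_\nu$ by
\begin{equation}\label{kd}
\pi_{j_\nu+1}\circ\dots\circ\pi_{r_{\nu+1}}=\bigl(x^*y^{k_\nu-d_\nu},\ x^*y^{k_\nu}\bigr),
\end{equation}
where the exponents of $x$ play no role. There are at least two factors and the first is $(y,xy)$, so $0<d_\nu<k_\nu$. Finally put
$$d'_\nu=d_\nu\ \text{ if }j_\nu\notin J,\qquad d'_\nu=\min(d_\nu,k_\nu-d_\nu)\ \text{ if }j_\nu\in J.$$

\section{Infinitesimal deformations}

\subsection{The operator $L_a$}\label{matrix}

Let $\mathfrak g$ be the space of germs of holomorphic vector fields vanishing at $0$. For $X\in\mathfrak g$ the lift $f_i^*X$ is holomorphic and tangent to $\{y=0\}$. We regard its value at $0$ as a constant multiple of $\partial_x$, and set
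$$R_iX=f_i^*X-(f_i^*X)(0),\qquad L_a=\sigma^*R_{n-1}\cdots R_0:\mathfrak g\to\mathfrak g.$$
The monomial fields of \emph{weight} $w=(p,q)$ are
$$\xi_w=x^{p+1}y^q\partial_x,\qquad\eta_w=-x^py^{q+1}\partial_y .$$
The operator $R_i$ is computed in three steps. First pull back by $\pi_i$. With $w'=\pi_i^*w$, this gives
\begin{equation}\label{R1}
\begin{array}{lll}
\xi_w\mapsto\xi_{w'},&\eta_w\mapsto\xi_{w'}+\eta_{w'}&\quad(i\notin J),\\[2pt]
\xi_w\mapsto-\xi_{w'}-\eta_{w'},&\eta_w\mapsto-\xi_{w'}&\quad(i\in J).
\end{array}
\end{equation}
Then translate:
\begin{equation}\label{R2}
\xi_{p,q}\mapsto\sum_{e=0}^{p+1}\binom{p+1}{e}a_i^e\,\xi_{p-e,q},\qquad
\eta_{p,q}\mapsto\sum_{e=0}^{p}\binom{p}{e}a_i^e\,\eta_{p-e,q}.
\end{equation}
Finally delete $\xi_{-1,0}$. For each $i$, all the numerical coefficients of $R_i$ have the same sign.

If $\sigma$ is adapted, $\sigma^*$ multiplies a monomial field of weight $w=(p,q)$ by $s_1^ps_2^q$, and adds monomial fields of weights $w+\delta$, where $\delta$ is a non empty sum of elements of $\Sigma$. To see this, expand $(1+\phi_1)^p(1+\phi_2)^q$ and the inverse of the matrix of $d\sigma$ in the frame $(x\partial_x,y\partial_y)$. These expansions make sense because only finitely many such sums have $v_{-1}$ below a given bound.

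\subsection{The determinant}

If $X$ is holomorphic on a neighbourhood $V$ of $0$, then $L_aX$ is holomorphic on $F_a^{-1}(V)$, and depends continuously on $X$ and holomorphically on $a$. By (\ref{DF}), locally in $a$ there are small homothetic polydiscs $D\Subset D'$ on which $F_a$ is a contraction, with $F_a(D')\Subset D$. Let $\mathcal H$ be the Hilbert space of square integrable holomorphic fields on $D$ which vanish at $0$.

\begin{Lem}\label{det}
The operator $L_a$ is of trace class on $\mathcal H$, and $\Delta(a)=\det(1-L_a)$ is the locally uniform limit of $\det(1-L_a^{(N)})$. This sequence is stationary on $\{t=0\}$. If $X\in\mathfrak g$ and $X-L_aX$ is polynomial, then $X\in\mathcal H$.
\end{Lem}
\begin{pf}
The operator factors through the restriction from $D'$ to $D$. This restriction is diagonal in the orthogonal basis of monomial fields, and its singular values decrease exponentially with the degree. So $a\mapsto L_a$ is a holomorphic family of trace class operators. The truncations converge in trace norm, locally uniformly in $a$, and the determinant is continuous for this norm \cite[Ch.~3]{S}.

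If $Y=X-L_aX$ is polynomial, then $X=Y+\dots+L_a^{N-1}Y+L_a^NX$. For large $N$ the right side is holomorphic on $D'$.

Suppose now $t(a)=0$. Give $x$ and $y$ the orders $2$ and $3$, and let $\ord X$ be the least order of the two components of $X$. By (\ref{DF}), $\ord(h\circ F_a)\ge\frac43\ord h$ for any function $h$. Each lift lowers the multiplicity of a field by at most one. Hence, if $X$ has multiplicity $>n$, nothing is deleted and $L_aX=(DF_a)^{-1}(X\circ F_a)$. The Jacobian of $f_0\circ\dots\circ f_{n-1}$ is a non zero polynomial of bounded degree, so $\ord\det DF_a\le C$ with $C$ independent of $a$. Thus $\ord L_aX\ge\frac43\ord X-C$, and $L_a$ strictly increases all orders above a fixed bound. The corresponding monomials span an invariant nilpotent block of each truncation, which does not affect the determinant.
\end{pf}

\begin{Prop}\label{exact}
There is an exact sequence
$$0\to H^0(S_a,\Theta)\to\ker(1-L_a)\to\ker\KS_a\to0 .$$
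A fixed vector $X$ is sent to $(\alpha,0)$, where $\alpha_i\partial_x$ is the constant deleted at step $i$ in computing $L_aX$.
\end{Prop}
\begin{pf}
A cocycle is trivial if and only if it is the coboundary of a family of fields on the $U_i$. By Hartogs' theorem a field on $U_i$ extends to the blown up ball. It is therefore the lift of a field on $\Omega_{i-1}$ vanishing at the center. So $\KS_a(\alpha,\beta)=0$ if and only if there are fields $X_i$ on the $\Omega_i$, vanishing at the centers, such that
\begin{equation}\label{system}
f_i^*X_{i-1}-X_i=\alpha_i\partial_x+\beta_i\partial_y,\qquad0\le i<n,
\end{equation}
where for $i=0$ the field to be lifted is $X=\sigma^*X_{n-1}$. Evaluation at $0$ shows that $\beta_i=0$, that $\alpha_i\partial_x$ is the deleted constant, and that $X_i=R_i\cdots R_0X$. Hence $L_aX=X$.

Conversely, a fixed germ $X=L_a^NX$ extends to $\Omega_{-1}$ and gives a solution of (\ref{system}). The solutions with $\alpha=\beta=0$ are the global fields on $S_a$.
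\end{pf}

\begin{pf}[Proof of Theorem \ref{A}]
Since $h^1=2n+h^0$, Proposition \ref{exact} gives
$$\dim\coker\KS_a=h^0+\dim\ker\KS_a=\dim\ker(1-L_a).$$
By Lemma \ref{det} this kernel is the same on $\mathfrak g$ and on $\mathcal H$, so it is non zero exactly when $\Delta(a)=0$.

We take the cokernel of $1-L_a$ on $\mathcal H$. Its dimension is $c=\dim\ker(1-L_a)$, and it is spanned by polynomial fields. Up to sign, the parameter $\tau_h$ gives the cocycle equal to $Y_h$ on the last shell, in the coordinates of $\Omega_{-1}$. If the class of a combination $Y$ of the $Y_h$ lies in the image of $\KS_a$, the computation (\ref{system}) gives $Y\in(1-L_a)\mathfrak g$. By Lemma \ref{det}, $Y\in(1-L_a)\mathcal H$, so the combination is trivial. The enlarged Kodaira--Spencer map is therefore onto, and the family is complete.
\end{pf}

\section{The hypersurface of non versality}

In this section we assume (H) and take $a\in\C^I$. By Lemma \ref{det}, we may compute $\Delta$ with any sufficiently large finite truncation of $L_a$.

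\subsection{Paths}

Start from a monomial field and apply successively the operators $R_i$, preceded by $\sigma^*$ when $n\mid i$. After each operation keep one monomial of the result. We call such a sequence of choices a \emph{path}. Let $w_i=(p_i,q_i)$ be the weight after $R_i$. Then $p_i\ge-1$, $q_i\ge0$, $w_i\ne(-1,0)$, and
\begin{equation}\label{step}
w_i=\pi_i^*(w_{i-1}+\delta_i)-(e_i,0).
\end{equation}
Here $e_i\ge0$, with $e_i=0$ for $i\notin I$. The vector $\delta_i$ is a sum of elements of $\Sigma$, and is zero unless $n\mid i$. We say that there is a \emph{jump} if $\delta_i\neq0$. The coefficient of the path is a constant times $\prod a_i^{e_i}$. Write $|(p,q)|=p+q$.

\begin{Lem}\label{paths}
Along a path, with $j=j_\nu$:
\begin{description}
\item{1)} $q_i=|w_{i-1}+\delta_i|\ge|w_{i-1}|\ge q_{i-1}-1$, and $|\delta_i|=0$ only if $\delta_i\in\N\cdot(-1,1)$.
\item{2)} If $q_i=0$, then either $w_{i-1}=\delta_i=w_i=0$, or else $i\in J$, $w_{i-1}+\delta_i=(-1,1)$ and $w_i=(1-e_i,0)$.
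\item{3)} $q_{r_{\nu+1}}\ge(k_\nu-d_\nu)p_j+k_\nu q_j$, strictly if there is a jump between these two indices.
\item{4)} If $w_j\ne0$, then $q_{r_{\nu+1}}\ge\Psi_\nu(q_{r_\nu})$.
\end{description}
\end{Lem}
\begin{pf}
Let $\delta\in\Sigma$ and $\delta^i=\pi_{i-1}^*\cdots\pi_0^*\delta$ for $i\ge0$, so that $v_{i-1}(\delta^i)>0$. If the coordinates of $\delta^i$ are $\ge-1$, this forces $|\delta^i|\ge0$. Then $\delta^{i+1}$ has first coordinate $\ge-1$ and second coordinate $|\delta^i|\ge0$. By induction, $|\delta^i|\ge0$ and $\delta^i\ne(1,-1)$ for all $i$. If $|\delta^i|=0$, then $\delta^i=(-1,1)$, and $i\in J$ by (\ref{sign}).

The case $i=0$ gives 1). The general case and (\ref{kd}) give 3), because jumps occur only for principal strata, where $r_{\nu+1}\notin J$.

If $q_i=0$, then by 1) both $w_{i-1}$ and $\delta_i$ lie in $\N\cdot(-1,1)$. Their sum is the weight of a holomorphic field, so it is $0$ or $(-1,1)$. As $w_i\ne(-1,0)$, (\ref{step}) gives 2).

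For 4), note that $q_j\ge q_{r_\nu}-l_\nu+1$ by 1). If $q_j\ge1$, then 3) gives $q_{r_{\nu+1}}\ge d_\nu+k_\nu(q_j-1)\ge\Psi_\nu(q_{r_\nu})$. If $q_j=0$, then $q_{r_\nu}<l_\nu$, and by 2) $j\in J$ and $w_j=(1,0)$. Hence $q_{r_{\nu+1}}\ge k_\nu-d_\nu\ge d'_\nu$.
\end{pf}

The maps $\Psi_\nu$ are non decreasing and take positive values. Hence the iterates of $1$ under $\Psi_\rho\circ\dots\circ\Psi_1$ form a non decreasing sequence. It is bounded if and only if $(E)$ has a solution, and its limit then gives the \emph{least solution}, which we denote by $(m_\nu)$ from now on. Iterating 4), then using 1), we obtain:

\begin{Cor}\label{bound}
Suppose there is a path $(w_h)_{h<i}$, infinite to the left, with non zero weights. Then $(E)$ has a solution. If $i\in[r_\nu,j_\nu]$, every monomial obtained from this path at step $i$, deleted or not, has $q_i\ge m_\nu-(i-r_\nu)$.
\end{Cor}

On a closed (that is, periodic) path, either all weights are zero or none is. Indeed, for diagonal $\sigma$ a zero weight is followed by a zero weight. For a principal stratum a zero weight is preceded by a zero weight, by 2). Therefore
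\begin{equation}\label{factor}
\Delta=\Delta_0\det(1-L'_a),
\end{equation}
where $L'_a$ is the submatrix of non zero weights and $\Delta_0$ comes from the weight zero. On the fields $x\partial_x,y\partial_y$ of weight zero, $L_a$ induces the pull-back by the monomial map $\pi_0\circ\dots\circ\pi_{n-1}$. So $\Delta_0=\det(1-A^{-1})\ne0$.

\subsection{A term which does not cancel}

\begin{Prop}\label{nonconstant}
We have $\Delta(0)=\Delta_0$, and $\Delta$ is constant on $\C^I$ if and only if $(E)$ has no solution.
\end{Prop}
\begin{pf}
If $(E)$ has no solution, Corollary \ref{bound} excludes closed paths with non zero weights, so $\Delta=\Delta_0$. Assume that it has a solution.

1) We construct a closed path $w^0$ of period $n$, without jump, with $q_{r_\nu}=m_\nu$. On the interval $[r,j]=[r_\nu,j_\nu]$, omitting the index $\nu$, we choose the $p_i$ as follows.
\begin{itemize}
\item If $m\ge l$, all $p_i$ equal $-1$. Then $w^0_j=(-1,m-l+1)$.
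\item If $m<l$ and $d'=d$, take $l-m$ times $0$, then $m$ times $-1$. Then $w^0_j=(-1,1)$.
\item If $m<l$ and $d'<d$, so that $j\in J$, take $l-m-1$ times $0$, then $m$ times $-1$, then $1$. Then $w^0_{j-1}=(-1,1)$ and $w^0_j=(1,0)$.
\end{itemize}
Outside $I$ the weights are determined by (\ref{step}), and they lie in $\N^2$ since $j+1\in J$. In each case (\ref{kd}) gives $q_{r_{\nu+1}}=\Psi_\nu(m_\nu)$, so the sequence closes up. The exponents $e^0_i$ defined by (\ref{step}) are non negative.

By (\ref{R1}) and (\ref{R2}), the fields $\xi_{w^0_i}$ form a path. Moreover, all closed paths of period $n$ with these weights and no jump have coefficients which are positive multiples of one another. Their sum is thus $c_0a^{e^0}$ with $c_0\ne0$.

2) Consider any closed path of length $Nn$ with non zero weights. Let $\bar w_i=\sum_{h=0}^{N-1}w_{i+hn}$, and define $\bar e_i$ and $\bar\delta_i$ likewise. These sequences have period $n$ and satisfy (\ref{step}), and the path contributes a multiple of $a^{\bar e}$. We claim that $\bar e\ne0$, and that $\bar e=e^0$ only if $N=1$, there is no jump, and $w=w^0$.

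Suppose first that there is no jump. As $1$ is not an eigenvalue of $A$, the relations (\ref{step}) determine $\bar w$ as a linear function of $\bar e$. By Corollary \ref{bound}, the second coordinate of $\bar w_{r_1}$ is at least $Nm_1$. So $\bar e\ne0$, and $\bar e=e^0$ implies $\bar w=w^0$ and $N=1$.

Suppose now that there is a jump, so that the stratum is principal. Let $j=j_1$. Applying $v_i$ to (\ref{step}) and summing, we get
\begin{equation}\label{energy}
\sum_{i=j+1}^{j+n}\bar e_i\,v_i(1,0)=(1-\Lambda^{-1})\,v_j(\bar w_j)+\sum_{i=j+1}^{j+n}v_{i-1}(\bar\delta_i).
\end{equation}
Here $w^0_j=(-1,\kappa)$ with $\kappa=\max(1,m_1-l_1+1)$, and $v_j(w_j^0)>0$ by (\ref{sign}). By Corollary \ref{bound} and Lemma \ref{paths}.2), each $w_{j+hn}$ has second coordinate at least $\kappa$. Hence $v_j(\bar w_j)\ge Nv_j(w^0_j)$. The last sum in (\ref{energy}) is positive. So the left side is strictly larger for $\bar e$ than for $e^0$, and the claim follows.

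3) By the claim, all the traces $\tr(L'_a)^N$ vanish at $a=0$. Thus $L'_0$ is nilpotent, $\Delta(0)=\Delta_0$, and near $0$
$$\log(\Delta/\Delta_0)=-\sum_{N\ge1}\frac1N\tr(L'_a)^N .$$
By the claim again, the coefficient of $a^{e^0}$ in this series is $-c_0\ne0$.
\end{pf}

\subsection{Relations and vector fields}

\begin{Prop}\label{relations}
Suppose that $(E)$ has a solution, and that either the stratum is principal or $m_\nu\ge l_\nu$ for all $\nu$. Then a relation among the classes $[\theta^i],[\mu^i]$ involves only the $[\theta^i]$ with $r_\nu+m_\nu\le i\le j_\nu$ for some $\nu$.
\end{Prop}
\begin{pf}
Let $X=L_aX$, and extend the sequence $X_i=R_i\cdots R_0X$ periodically. Every monomial of $X_i$ is the end of a path, infinite to the left, made of monomials of the $X_h$.

We first show that the part $X_i^0$ of weight zero vanishes. By Lemma \ref{paths}.2), $X_i^0=\pi_i^*X_{i-1}^0$, except possibly when $i\in I\cap J$. In that case $\sigma$ is diagonal, so the predecessors of a non zero weight are non zero. By Corollary \ref{bound} and the inequality $m_\nu\ge l_\nu$, a monomial of $X_{i-1}$ with non zero weight then gives $q_i\ge1$. So the equality holds for all $i$. As $\Delta_0\neq0$, all the $X_i^0$ vanish.

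Corollary \ref{bound} now applies to all monomials. It shows that no constant is deleted for $i\in[r_\nu,j_\nu]$ with $i<r_\nu+m_\nu$. Next let $j_\nu<i<r_{\nu+1}$. We have $v_{j_\nu}(w_{j_\nu})>0$ by (\ref{sign}), and $v_h(w_h)$ does not decrease as long as $e_h=0$. So the weight $(-1,0)$ is not reached at step $i$. Proposition \ref{exact} concludes.
\end{pf}

\begin{Lem}\label{fields}
If $Z\cap B_{J,M}\ne\emptyset$, the unique solution of the linear system
$$m^*_{\nu+1}=d_\nu+k_\nu(m^*_\nu-l_\nu)$$
consists of integers $m^*_\nu\ge l_\nu$. It defines a closed path $w^*$ of period $n$ without jump, with $q_{r_\nu}=m_\nu^*$ and $p_i=-1$ on $I$. If $e^*$ denotes its exponents, then $Z\cap B_{J,M}\subset\{c\,a^{e^*}=1\}$ for a constant $c\neq0$.
\end{Lem}
\begin{pf}
By Favre's theorem (\cite{F}, \cite[\S4]{OT}), one of the germs of an intermediate surface is conjugate to
$$G=(\lambda z_1z_2^{s}+Q(z_2),\,z_2^k),\qquad Q=z_2^b+\cdots,\quad0<b<k,\quad b\le s,\quad\lambda\neq0.$$
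Its critical set is irreducible, so it is the germ at a generic point $O_i$. A non zero global field gives there an invariant field $U\partial_{z_1}+z_2V\partial_{z_2}$ with $U(0)=0$. Invariance gives $V\circ G=kV$, so $V=0$, and then $U\circ G=\lambda z_2^sU$. It follows that $\partial_{z_1}U$ is $G$-invariant, hence constant. The coefficient of $z_2^b$ shows that this constant is $0$. So $U$ depends only on $z_2$. In our coordinates, this implies that for some $q\ge1$
\begin{center}
$X_i$ contains $\xi_{-1,q}$, and all its weights have second coordinate $\ge q$.
\end{center}

This property passes to the next generic point. Indeed, by Lemma \ref{paths}.1) or 3), the least second coordinate $q'$ at that point comes only from $\xi_{-1,q}$, without jump. It is $q-1$ inside an interval, and $d_\nu+k_\nu(q-1)$ from $j_\nu$ to $r_{\nu+1}$. By (\ref{R1}) and (\ref{R2}), the coefficient of $\xi_{-1,q'}$ is that of $\xi_{-1,q}$ times a monomial in $a$ which does not vanish on the stratum. No constant is deleted from a global field, so $q'\ge1$. After one period both $q$ and the coefficient must return to their initial values. This gives the linear system and the equation $c\,a^{e^*}=1$.
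\end{pf}

\begin{pf}[Proof of Theorem \ref{B}]
Assertion a) follows from Proposition \ref{nonconstant}. In the other cases $\Delta|_{\C^I}$ is a non constant polynomial which does not vanish at $0$. Each component of its zero set therefore meets $(\C^*)^I\subset B_{J,M}$ in a dense subset. In case b), $\KS_a$ is injective by Proposition \ref{relations}, so it is bijective exactly outside $Z$.

In case c), the least solution has $m_\nu<l_\nu$ for some $\nu$. Suppose that $T_{J,\sigma}\cap B_{J,M}\subset Z$. By Lemma \ref{fields}, each irreducible factor of $\Delta|_{\C^I}$ divides $1-c\,a^{e^*}$. Such a factor is proportional to some $1-\zeta a^{e'}$, where $e'$ is the primitive integer vector on the ray of $e^*$. So $\Delta|_{\C^I}$ is a polynomial in $a^{e'}$. Since $a^{e^0}$ occurs in $\log(\Delta/\Delta_0)$, we get $e^0=\gamma e^*$ with $\gamma>0$, and hence $w^0=\gamma w^*$. Both paths have $\min p_i=-1$, so $\gamma=1$. Then $m_\nu=m_\nu^*\ge l_\nu$ for all $\nu$, a contradiction.
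\end{pf}

\begin{pf}[Proof of Corollary \ref{onetree}]
The system is $m=d+k\max(m-l,0)$. If $d\le l$, its least solution is $m=d$. If $d>l$, a solution would satisfy $m>l$ and $m-l>k(m-l)$, which is impossible.
\end{pf}

\section{Surfaces on the hypersurface}

This section proves Theorem \ref{C}.

\subsection{Curves of isomorphic surfaces}

\begin{Prop}\label{curves}
Let $\sigma=\mathrm{Id}$, and consider a principal stratum with one tree such that $d<l<2d$. On this stratum $\Delta=\Delta_0(1-\Phi)$, where $\Phi$ is the coefficient with which $\xi_{-1,1}$, at the last generic point, returns to itself after one period. Every point of the non empty set $T_{J,\sigma}\cap B_{J,M}$ lies on a curve of isomorphic surfaces.
\end{Prop}
\begin{pf}
Let $I=[r,j]$, and note that $2\le d<k$. Since $0<l-d<k-1$, the number $m^*=l+\frac{l-d}{k-1}$ lies strictly between $l$ and $l+1$. So $Z\cap B_{J,M}=\emptyset$ by Lemma \ref{fields}, and $\Psi(m)>m$ for $m>l$.

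Consider a closed path with non zero weights. Applying Lemma \ref{paths}.4) to the largest of its $q_{r+hn}$, we see that they all lie in $[d,l]$. Then $q_j=1$, since $q_j\ge2$ would give $q_{r+n}\ge k+d>l$. On $[r,j]$ the sequence $p_i$ is non increasing, and $q_j<q_r$, so $p_j=-1$. The path thus passes through $\xi_{-1,1}$ at $O_j$ in every period. Hence $\tr(L_a')^N=\Phi^N$ and $\Delta=\Delta_0(1-\Phi)$.

If $e_i>0$ for some $i\in(r,j]$, then $p_r,\dots,p_{i-1}\ge0$. This gives $q_i\ge d$ and $1=q_j\ge d-(j-i)$, that is, $i-r\le l-d<d$. So $\Phi$ depends only on $a_r,\dots,a_{r+d-1}$.

Let $a\in T_{J,\sigma}\cap B_{J,M}$, and let $V$ be the affine subspace of the stratum through $a$ obtained by fixing these $d$ coordinates. Then $V\subset T_{J,\sigma}$. At each point of $V$ the kernel of $\KS$ is non zero, as $h^0=0$. It is tangent to $V$ by Proposition \ref{relations}, as $m=d$. The Kuranishi family of $S_a$ has a smooth base and is versal at nearby points, since $h^0=h^2=0$. So the classifying map from $(V,a)$ to this base has rank $<\dim V$ everywhere. By semicontinuity of the dimension of fibres, its fibre through $a$ has positive dimension at $a$.
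\end{pf}

Write $\pi=(xy,y)$ and $\pi'=(y,xy)$. Take $l=3$, and take for the composition (\ref{kd}) the map $\pi'\pi\pi$ if $n=5$, and $\pi'\pi'\pi^{n-6}\pi'\pi$ if $n\ge6$. Then $d=2$ and $k=2n-7$. This proves part 1).

\subsection{Surfaces with $b_2=5$}

Let $n=5$, $J=\{0\}$ and $I=\{2,3,4\}$. The sequence of opposite self-intersections is $(4,2,2,2,2)$, up to a cyclic permutation. With the adapted germ $\sigma=(x+\epsilon y,y)$ we get
$$F_{a,\epsilon}=(y,g),\qquad g=xy^5+P(y),\qquad P=a_2y^3+a_3y^4+a_4y^5+\epsilon y^6,\quad a_2\ne0.$$
The stratum of part 1) corresponds to $\epsilon=0$.

For $\epsilon=0$, the pull-back of $U\partial_x+V\partial_y$ has first component $y^{-5}\bigl(V(y,g)-U(y,g)\partial_yg\bigr)$. The deleted constants change it only by multiples of $y^{-h}$, $0\le h\le4$. So the coefficient of $\xi_{-1,1}$ in the image is
\begin{equation}\label{coef}
\text{the coefficient of $y^6$ in }\ V(y,P)-U(y,P)P'.
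\end{equation}
For $(U,V)=(y,0)$ this gives $\Phi=-7a_2a_3$, and
$$T_{J,\mathrm{Id}}\cap B_{J,M}=\{1+7a_2a_3=0\}.$$

\begin{Prop}\label{missing}
If $1+7a_2a_3=0$ and $\epsilon\neq0$, then $F_{a,\epsilon}$ is not conjugate to any $F_{\tilde a,0}$.
\end{Prop}
\begin{pf}
The relation $\varphi\circ F_{a,\epsilon}=F_{\tilde a,0}\circ\varphi$ reads
$$\varphi_2(x,y)=\varphi_1(y,g),\qquad\varphi_2(y,g)=\varphi_1\varphi_2^5+\tilde P(\varphi_2).$$
Write $\varphi_1=u(x)+u_1(x)y+O(y^2)$. The first equation gives
$$\varphi_2=u(y)+u_1(y)g+O(y^6),\qquad\varphi_2(y,g)=u(g)+O(y^9).$$
In particular $\zeta=u'(0)\ne0$ and $\partial_x\varphi_2=O(y^5)$. Differentiating the second equation with respect to $x$, we get
$$\zeta y^5\equiv\bigl(u'(x)+u_1'(x)y\bigr)\varphi_2^5\pmod{y^7}.$$
The terms in $y^5$ give $u=\zeta x$ and $\zeta^5=1$. The terms in $y^6$ then show that $u_1$ is a constant $\beta$. Conjugation by the homothety $\zeta$ preserves the family of germs $F_{\tilde a,0}$, so we may assume $\zeta=1$. For $x=0$ the second equation becomes
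$$P(y)\equiv\beta y^6+\tilde P\bigl(y+\beta P(y)\bigr)\pmod{y^7}.$$
Therefore $\tilde a_2=a_2$, $\tilde a_3=a_3$, $\tilde a_4=a_4-3a_2^2\beta$, and $\epsilon=(1+7a_2a_3)\beta=0$, a contradiction.
\end{pf}

The cyclic sequence $(4,2,2,2,2)$ has no rotational symmetry, so every isomorphism between these surfaces preserves the marking. Fix $a$ with $1+7a_2a_3=0$. The germs $F_{a,\epsilon}$ define a logarithmic deformation of $S_a$, and for $\epsilon\ne0$ its fibres do not occur in the stratum with $\sigma=\mathrm{Id}$. This proves part 2).

\begin{Rem}\label{correction}
{\rm The germs $F_{a,0}$ are those of part A) of the main theorem of \cite{D3} (arXiv version), for $(p,q,r,s)=(0,1,1,2)$ and $l=3$. Propositions \ref{curves} and \ref{missing} show that the correspondence with Favre's normal forms stated there is neither injective nor surjective in this case. The proof of Proposition \ref{missing} is independent of the rest of this paper. The missing germs are birational, so the example does not contradict the existence of birational structures.}
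\end{Rem}

\subsection{A surface with $b_2=7$}

Let $n=7$, $J=\{1,6\}$ and $I=\{0\}\cup\{3,4,5\}$, and let $\sigma$ be any adapted germ. Then $(l_1,k_1,d_1)=(1,3,2)$ and $(l_2,k_2,d_2)=(3,2,1)$. We find $m_1^*=7/5$, so by Lemma \ref{fields} these surfaces have no vector fields.

For $m\ge2$ we have $\Psi_2\Psi_1(m)=6m-7>m$. So a closed path with non zero weights has $q_0=1$ in every period. By Lemma \ref{paths}.2) and 3), it has $w_5=(-1,1)$ and no jump. Hence $\Delta=\Delta_0(1-\Phi)$, where $\Phi$ is the return coefficient of $\xi_{-1,1}$ at $O_5$.

By (\ref{R1}) and (\ref{R2}), the field $\xi_{-1,1}$ arrives at $O_0$, without jump, as
$$s_1\bigl(-2(x+a_0)^2y\,\partial_x+(x+a_0)y^2\partial_y\bigr).$$
Moreover $f_1\circ\dots\circ f_5=(y,g)$, where now $g=xy^5+P$ with $P=a_3y^3+a_4y^4+a_5y^5$. So (\ref{coef}) gives
$$\Phi=s_1a_0a_3\,(13a_3+14a_0a_4).$$
Let $(S,C_0)$ be defined by $\sigma=\mathrm{Id}$ and $a=(-1,0,0,1,1,0,0)$. Then $J=I_\infty(C_0)$ and $\Phi=1$.

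Let $(\tilde a,\tilde\sigma)$ define the same marked surface, with the same $J$. By Lemma \ref{reduction} we may assume $\tilde\sigma$ adapted. The configuration of the curves forces $\tilde a_1=\tilde a_6=0$, and $\tilde a$ lies in the stratum above. Let $\varphi$ satisfy $\varphi F=\tilde F\varphi$. It lifts to isomorphisms $\varphi^{(i)}$ at the points $O_i$, and $\varphi^{(6)}=\tilde\sigma\varphi$.

The germ $\varphi$ respects each of the two exceptional curves through the origin. These are tangent to the axes, so $D\varphi(0)$ is diagonal. Conjugating $\tilde F$ by a diagonal map gives a pair of the same kind, with a conjugate operator $L$. We may therefore assume $D\varphi(0)=\mathrm{Id}$.

Then $\tilde a_0=a_0$ and $\varphi^{(0)}=(x+O(y),\,y+O(y^2))$. Writing $\varphi^{(5)}=(\tilde x,\tilde y)$, we have
$$\bigl(\tilde y,\ \tilde x\tilde y^5+\tilde P(\tilde y)\bigr)=\varphi^{(0)}(y,g).$$
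The first component gives $\tilde y=y+O(y^3)$ and $\partial_x\tilde y=O(y^5)$. The second equals $g+O(y^6)$. It gives $\tilde a_3=a_3$ and $\tilde a_4=a_4$, and after differentiation in $x$, also $\tilde x=x+O(y)$. It follows that $\varphi^{(6)}=(\tilde y/\tilde x,\tilde x)\circ(y,xy)$ is tangent to the identity, so $\tilde s_1=1$. Thus $\tilde\Phi=\Phi=1$ and $\tilde a\in T_{J,\tilde\sigma}$. This proves part 3).

\begin{Rem}\label{depends}
{\rm Hypothesis (H) cannot be dropped from Theorem \ref{B}. Take $n=5$, $J=\{1,2,4\}$, $I=\{0,1\}$ and $\sigma=(x(1+cy),y)$. Here $(l,k,d,d')=(2,5,3,2)$, and $(E)$ has no solution.

Since $\Sigma\subset\N^2$, the inequality of Lemma \ref{paths}.4) still holds. If $w_1\ne0$, it gives $2\le q_5<q_{10}<\cdots$, so closed paths have $w_1=0$. Such a path can leave the weight zero only through $\sigma^*\eta_0=\eta_0+c\,\xi_{0,1}+\cdots$. The part of weight zero of $R_1R_0\xi_{0,1}$ is $-a_0a_1(2\xi_0+\eta_0)$. With $z=1+ca_0a_1$, formulas (\ref{R1}) then give
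$$\Delta=\det\left(1+\begin{pmatrix}3&1\\2&1\end{pmatrix}\begin{pmatrix}1&2z\\1&z\end{pmatrix}\right)=9+4c\,a_0a_1 .$$
So $T_{J,\sigma}$ meets this stratum if and only if $c\ne0$.}
\end{Rem}

\end{document}
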